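# The optimal rate of quenched propagation of chaos for Langevin spin glasses with asymmetric or symmetric couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Langevin dynamics of $N$ soft spins with random couplings. We prove that the path law of any $k$ spins, given the couplings, has expected relative entropy $O(k^2/N)$ with respect to the product of the mean-field limit. Its Wasserstein distance to that product is $O(k/\sqrt N)$. The best previous Wasserstein bound, due to Arnese and Hu, was $O(kN^{-1/k})$ for $k\ge3$, at a single time and for i.i.d. couplings satisfying a transport inequality. Our result holds at every temperature and needs only ten moments. It allows any correlation between $J_{ij}$ and $J_{ji}$, so it includes the symmetric Sherrington–Kirkpatrick dynamics. For nonnegative correlation we prove matching lower bounds.

## 1. Introduction

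### 1.1 The model

Fix $A,T,\beta>0$ and $\gamma\in[-1,1]$. We study
$$dX^i_t=-U'(X^i_t)\,dt+\sum_{j=1}^N M_{ij}X^j_t\,dt+dW^i_t,\qquad M=\frac{\beta J}{\sqrt N},\quad t\le T. \tag{1}$$
The matrix $J$, the initial state and the Brownian motion $W$ are independent. We assume the following.

* **(U)** $U\in C^1(-A,A)$ is even, and $U(x)+\ell x^2/2$ is convex for some $\ell\ge0$. Also $\int_0^Ae^{2U(x)}\int_0^xe^{-2U(y)}\,dy\,dx=\infty$. This is Feller's condition, which keeps the spins in $(-A,A)$.
* **(I)** $X_0\sim\mu_0^{\otimes N}$, where $\mu_0$ is a symmetric law on $(-A,A)$ satisfying a Poincaré inequality. Dependent initial data are treated in Theorem 3.
* **(J)** The diagonal entries and the pairs $(J_{ij},J_{ji})$, $i<j$, are independent, and $\mathbb E|J_{ij}|^{10}\le C_J$ for all $i,j$. For $i\ne j$,
$$\mathbb EJ_{ij}=0,\qquad \mathbb EJ_{ij}^2=1,\qquad \mathbb EJ_{ij}J_{ji}=\gamma .$$

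Independent entries give $\gamma=0$, and symmetric matrices give $\gamma=1$. We call $J$ *exchangeable* if its law is invariant under simultaneous permutations of rows and columns.

The limit $\mu$ is the law of the solution of the dynamical mean-field equation [SZ, CS]
$$dY_t=\big(-U'(Y_t)+\beta G_t+\gamma\beta^2(RY)_t\big)dt+dW_t,\qquad (RY)_t=\int_0^tR(t,u)Y_u\,du. \tag{2}$$
Here $Y_0\sim\mu_0$, $W$ and $G$ are independent, and $G$ is centered Gaussian with covariance $K$. The kernels are determined by
$$K(s,u)=E[Y_sY_u],\qquad \int_0^TR(s,u)f(u)\,du=E\Big[Y_s\int_0^Tf\,dW\Big]\quad\text{for all }f\in L^2[0,T]. \tag{3}$$
Proposition 5 shows that (2)–(3) has a unique solution. For $\gamma=0$ it is the limit considered in [BG95, AH].

For a set $v$ of $k$ sites, let $P^v_J$ be the law of the paths $X^v=(X^i)_{i\in v}$ given $J$, and let $P^v_{J,t}$ be its marginal at time $t$. We write $\mathbb E,\mathbb P$ for averages over $J$, and $H$ for relative entropy. Wasserstein distances $\mathcal W_p$ use the Euclidean metric on $\mathbb R^k$, and on paths the metric
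$$\rho(x,y)^2=\sum_i\sup_{t\le T}|x^i_t-y^i_t|^2 .$$
Constants $c,C>0$ depend on the parameters in the assumptions, but never on $N$, $k$ or $v$.

### 1.2 Previous results

For Gaussian couplings, Ben Arous and Guionnet [BG95, BG97] identified the limit, and Guionnet [Gu] proved averaged and quenched propagation of chaos without rates. Dembo, Lubetzky and Zeitouni [DLZ] proved universality of the empirical measure for independent entries with exponential tails. Dembo and Gheissari [DG] obtained universality rates for polynomial observables of affine equations.

The best quenched estimate I know is that of Arnese and Hu [AH, Theorem 1.3]. For i.i.d. entries satisfying Talagrand's $T_2$ inequality, they prove
$$\mathbb E\,\mathcal W_1(P^v_{J,t},\mu_t^{\otimes k})\le C\begin{cases}N^{-1/2},&k=1,\\ N^{-1/2}\log N,&k=2,\\ kN^{-1/k},&k\ge3.\end{cases}$$
They also prove the tail bound $Ce^{-cNr^2/k}$ for each fixed observable that is $1$-Lipschitz in $L^2$ or at one time. Their only lower bound is for $k=1$ in the linear model $U=0$. In [AH, §1.5] they speculate that the optimal rate is $k/\sqrt N$ in path-space $\mathcal W_2$, and they ask about symmetric couplings.

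Two later works treat other models. Touboul [To] proves averaged convergence, with a logarithmic rate, for nonlinear interactions and independent sub-Gaussian couplings. Fan, Misiakiewicz, Wang and Wen [FMWW] prove convergence of the empirical measure for orthogonally invariant couplings and smooth Lipschitz drift.

### 1.3 New results

**Theorem 1 (upper bounds).** *Assume (U), (I) and (J). For all $1\le k\le N$ and $|v|=k$,*
$$\mathbb E\,H(P^v_J\,\|\,\mu^{\otimes k})+\mathbb E\,\mathcal W_2^2(P^v_J,\mu^{\otimes k})\le C\frac{k^2}{N}, \tag{4}$$
$$H(\mathbb EP^v_J\,\|\,\mu^{\otimes k})+\mathcal W_2^2(\mathbb EP^v_J,\mu^{\otimes k})\le C\frac kN. \tag{5}$$

This proves the rate proposed in [AH], for symmetric as well as asymmetric couplings. It covers $\pm1$ couplings and couplings with polynomial tails, which the $T_2$ assumption excludes.

**Theorem 2 (optimality).** *Assume (U), (I) and (J).*

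*(a) Suppose that $\gamma\ge0$, $U\in C^2$ and $J$ is exchangeable. For each $t\in(0,T]$ there are $c,N_0$ such that, for $N\ge N_0$ and $2\le k\le N$,*
$$\mathbb E\,\mathcal W_1(P^v_{J,t},\mu_t^{\otimes k})\ge \frac{ck}{\sqrt N},\qquad \mathbb E\,\|P^v_{J,t}-\mu_t^{\otimes k}\|_{\rm TV}\ge c\min\Big(1,\frac{k^2}N\Big).$$

*(b) Suppose that $\mu_0\ne\delta_0$ and that $J_{11}$ is centered with variance bounded below. Then the first inequality in (a) holds for $v=\{1\}$, all small $t>0$ and all large $N$.*

*In both cases, each term on the left of (4) is of order exactly $k^2/N$.*

In case (a), Pinsker's inequality then shows that $\mathbb E\|P^v_J-\mu^{\otimes k}\|_{\rm TV}\to0$ **if and only if** $k=o(\sqrt N)$. By (5), the averaged law is chaotic for all $k=o(N)$.

**Theorem 3 (dependent initial data and tails).** *Assume (U) and (J), with $J$ exchangeable and $\mu_0$ as in (I). Let $X_0$ have an exchangeable, symmetric law $\nu_N$ on $(-A,A)^N$ with Poincaré constant at most $C_P$ and $\mathcal W_2(\nu_N,\mu_0^{\otimes N})\le C_0$. Then the Wasserstein bounds in (4) and (5) still hold.*

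*Suppose also that $\mathbb P(|g(J)-\mathbb Eg(J)|\ge r)\le2e^{-r^2/2\sigma^2}$ for every $g$ that is $1$-Lipschitz in the Frobenius norm. Then, for $r\ge0$ and every $f$ that is $1$-Lipschitz for $\rho$,*
$$\mathbb P\Big(\mathcal W_2(P^v_J,\mu^{\otimes k})\ge \tfrac{Ck}{\sqrt N}+r\Big)+\mathbb P\Big(|P^v_Jf-\mu^{\otimes k}f|\ge C\sqrt{\tfrac kN}+r\Big)\le Ce^{-cN\min(r^2,1)}.$$

If the hypotheses of [AH] hold for a fixed $\mu_0$ and all $N$, then $\mu_0$ inherits the Poincaré inequality, and Theorem 3 applies. Since $|P^v_Jf-\mu^{\otimes k}f|\le2A\sqrt k$, it implies their tail bound too.

Our constants depend on $T$. We do not settle the averaged Wasserstein rate $k/N$, which [AH] also suggest.

### 1.4 Method and standard tools

As in Lacker [Lac], we express the entropy of a marginal through conditional expectations of the drift. The problem reduces to showing that one explicit random variable, linear in the local field, has a small conditional expectation given $J$ and $X^v$. We estimate it by integration by parts in the couplings, in the spirit of [KKP, Ch] and [AH, §6].

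The main new ingredient is Lemma 8. It says that observing $k$ paths produces conditional means whose squares, summed over all $N$ sites, are only $O(k)$. The use of filtering, and of symmetry with a quenched covariance bound, follows [AH]. Deriving concentration from pathwise stability follows [DGW].

Write $\|\xi\|_{\psi_2}=\inf\{a>0:Ee^{\xi^2/a^2}\le2\}$, and write $|\cdot|_2$ for the $L^2$ norm in time. A law $\nu$ satisfies $T_2$ if $\mathcal W_2^2(\nu',\nu)\le CH(\nu'\|\nu)$ for all $\nu'$. We use the following standard facts; see the survey [GL].

* $T_2$ tensorizes with the same constant, and it passes through maps that are Lipschitz on a set of full measure. It implies $\|f-\nu f\|_{\psi_2}\le C\,\mathrm{Lip}(f)$.
* $T_2$ holds for Gaussian measures on a Hilbert space, with constant twice the norm of the covariance. It holds for Wiener measure with the Cameron–Martin norm $\|w\|_{\mathcal H}=|\dot w|_2$ [FU]. On a bounded interval it follows from the Poincaré inequality [BGL].
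* The entropy inequality gives
$$|\nu'f-\nu f|^2\le C\|f\|_{\psi_2(\nu)}^2H(\nu'\|\nu). \tag{6}$$

## 2. The limit and a comparison lemma

Let $\mathcal K$ be the set of pairs $\kappa=(K,R)$ such that:

* $K$ is a continuous covariance kernel with $|K|\le A^2$;
* $s\mapsto R(s,\cdot)\in L^2[0,T]$ is continuous, $|R(s,\cdot)|_2\le A$, and $R(s,\cdot)$ vanishes on $(s,T]$.

Put
$$\delta_t(\kappa,\tilde\kappa)^2=\sup_{u\le t}|K(t,u)-\tilde K(t,u)|^2+|R(t,\cdot)-\tilde R(t,\cdot)|_2^2 .$$
The set $\mathcal K$ is convex, and it is complete for $\sup_t\delta_t$.

A *$k$-spin system* is a continuous adapted process $X$ in $(-A,A)^k$, on a filtered space carrying a Brownian motion $W$, such that $X_0\sim\mu_0^{\otimes k}$ and
$$V^i_t:=X^i_t-X^i_0+\int_0^tU'(X^i_u)\,du=W^i_t+\int_0^th^i_u\,du .$$
Here $h$ is progressive and $\sup_sE|h_s|^2<\infty$. When $k=1$, formula (3) with $X$ in place of $Y$ defines a pair $\kappa[X]\in\mathcal K$, by the Riesz representation theorem.

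The *free law* is the law of the system with $h=0$. It exists by (U). Also by (U) and Gronwall's lemma, the Borel map $X_{[0,t]}\mapsto(X_0,V_{[0,t]})$ is injective. Hence both sides generate the same $\sigma$-field $\mathcal F^X_t$.

Fix $\kappa\in\mathcal K$ and consider (2) without the constraint (3). Its driving path is $Z=W+\beta\int_0^\cdot G$. Gronwall's lemma gives, for any two solutions,
$$\sup_t|Y_t-Y'_t|\le C\big(|Y_0-Y_0'|+\|Z-Z'\|_{\mathcal H}\big).$$
Girsanov's theorem, applied given $G$, provides a weak solution. So there is a unique strong solution, and its law $\mu_\kappa$ is symmetric and equivalent to the free law. Set $\Gamma\kappa=\kappa[Y]$. Since $Y$ is a Lipschitz function of $(Y_0,W,G)$, the facts in §1.4 give
$$\mathcal W_2^2(\nu,\mu_\kappa^{\otimes k})\le CH(\nu\|\mu_\kappa^{\otimes k})\qquad\text{for all }\nu\text{ and }k. \tag{7}$$

For a $k$-spin system and $s\le t$, define
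$$\Theta^{\kappa,i}_{s,t}=\int_0^tK(s,u)\,dW^i_u+\gamma(RX^i)_s,\qquad \Delta^{i}_{s,t}=h^i_s-\beta^2\Theta^{\kappa,i}_{s,t}.$$
By Itô's isometry, splitting the integral at $u=s$,
$$E\big|\Theta^{\kappa,i}_{s,t}-\Theta^{\tilde\kappa,i}_{s,t}\big|^2\le C\Big(\delta_s(\kappa,\tilde\kappa)^2+\int_0^t\delta_u(\kappa,\tilde\kappa)^2du\Big). \tag{8}$$

For the solution $Y$ of (2), we have $\Delta_{s,t}=\beta G_s-\beta^2\int_0^tK(s,u)\,dW_u$. This variable is jointly Gaussian with $Z$ and uncorrelated with $Z_r$ for $r\le t$. Hence
$$E[\Delta_{s,t}\mid\mathcal F^Y_t]=0. \tag{9}$$
The next lemma is a quantitative converse.

**Lemma 4 (comparison).** *For a $k$-spin system and $\kappa\in\mathcal K$, let*
$$\alpha(s,t)=\sum_iE\big(E[\Delta^i_{s,t}\mid\mathcal F^X_t]\big)^2,\qquad I(t)=\int_0^t\Big(\alpha(r,r)+\alpha(r,t)+\int_0^r\alpha(s,r)\,ds\Big)dr .$$
*Let $H_t$ be the entropy of the law of $X$ relative to $\mu_\kappa^{\otimes k}$, both restricted to $[0,t]$. Then $H_t\le CI(t)$. If $k=1$, then also $\delta_t(\kappa[X],\Gamma\kappa)^2\le CI(t)$.*

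*Proof.* For fixed $t$, let $b^i_{s,t}$, $s\le t$, solve
$$b^i_{s,t}+\beta^2\int_0^tK(s,u)b^i_{u,t}\,du=\beta^2\int_0^tK(s,u)\,dV^i_u+\gamma\beta^2(RX^i)_s .$$
The operator $1+\beta^2K$ on $L^2[0,t]$ has an inverse of norm at most one. So $b^i_{s,t}$ is a well-defined functional of $X^i_{[0,t]}$, and it is the same functional for every system.

Let $\hat h^i_{s,t}=E[h^i_s\mid\mathcal F^X_t]$ and $d^i_{s,t}=\hat h^i_{s,t}-b^i_{s,t}$. Substituting $dW=dV-h\,du$ in $\Delta$ and conditioning gives
$$d^i_{s,t}+\beta^2\int_0^tK(s,u)d^i_{u,t}\,du=E[\Delta^i_{s,t}\mid\mathcal F^X_t].$$
Therefore
$$E|d_{\cdot,t}|_2^2\le\int_0^t\alpha(s,t)\,ds,\qquad E|d_{t,t}|^2\le C\alpha(t,t)+C\int_0^t\alpha(s,t)\,ds. \tag{10}$$

By the innovation theorem, $\hat W=V-\int_0^\cdot\hat h_{r,r}\,dr$ is an $\mathcal F^X$-Brownian motion. Moreover, the law of $X$ is absolutely continuous with respect to the free law, with log-density $\int\hat h_{r,r}\cdot dV_r-\frac12\int|\hat h_{r,r}|^2dr$ along $X$ [LS, Chapter 7].

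By (9) and (10), the same formula holds for $\mu_\kappa^{\otimes k}$ with $b$ in place of $\hat h$. It holds almost everywhere for the free law, because the two laws are equivalent. The log-likelihood ratio is thus $\int d_{r,r}\cdot d\hat W_r+\frac12\int|d_{r,r}|^2dr$, and
$$H_t=\tfrac12\int_0^tE|d_{r,r}|^2dr\le CI(t).$$

Now let $k=1$. The $K$-part of $\delta_t^2$ is at most $CH_t$ by (6). For the $R$-part, take $f$ supported in $[0,t]$ with $|f|_2\le1$, and put $\zeta_f=\int_0^tf\,dV-\int_0^tf(s)b_{s,t}\,ds$. Then
$$E\Big[\int_0^tf\,dW\,\Big|\,\mathcal F^X_t\Big]=\zeta_f-\int_0^tf(s)d_{s,t}\,ds .$$
For $Y$ the last term vanishes. So under $\mu_\kappa$ the functional $\zeta_f$ is a conditional expectation of a centered Gaussian of variance at most one, and $\|Y_t\zeta_f\|_{\psi_2}\le C$. By (6) and (10),
$$\Big|E\Big[X_t\int f\,dW\Big]-E\Big[Y_t\int f\,dW\Big]\Big|^2\le CH_t+C\int_0^t\alpha(s,t)\,ds\le CI(t).$$
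Take the supremum over $f$. ∎

**Proposition 5.** *The map $\Gamma$ has a unique fixed point in $\mathcal K$, and its iterates converge to that point.*

*Proof.* Apply Lemma 4 with $X$ the solution of (2) for $\tilde\kappa$. By (8) and (9),
$$\delta_t(\Gamma\tilde\kappa,\Gamma\kappa)^2\le C\int_0^t\delta_u(\tilde\kappa,\kappa)^2du.$$
So $\Gamma$ is a contraction for $\sup_te^{-\lambda t}\delta_t$ when $\lambda$ is large. ∎

From now on, $\kappa=(K,R)$ is the fixed point and $\mu=\mu_\kappa$.

## 3. Estimates for a fixed matrix

We work on $\Omega=C([0,T];(-A,A)^N)$, with coordinate process $X$. Let $\mathcal F^v_t$ be generated by $X^v_{[0,t]}$. For a deterministic matrix $M$, let $P_M$ be the law of (1). Thus $P_0$ is the free law, and on $\mathcal F^X_t$,
$$\frac{dP_M}{dP_0}=\mathcal L_t(M)=\exp\Big(\int_0^tMX\cdot dV-\frac12\int_0^t|MX|^2du\Big). \tag{11}$$
Put $h=MX$ and $W=W^M=V-\int_0^\cdot h$. This is a $P_M$-Brownian motion, defined path by path. Write $\|\cdot\|_p$ for the norm of $L^p(P_M)$, and set
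$$\kappa_M=(K_M,R_M)=\frac1N\sum_i\kappa[X^i]\qquad\text{under }P_M .$$

In this section all matrices have operator norm $\|M\|\le L$, and constants may depend on $L$.

**Lemma 6 (stability and concentration).**

*(a) If $X,X'$ solve (1) with matrices $M,M'$ and the same Brownian motion, then*
$$\rho(X,X')^2\le C|X_0-X_0'|^2+C\int_0^T|(M-M')X_u|^2du .$$

*(b) Let $e\in\mathbb R^N$ be a unit vector, $\varphi$ a continuous function with $\varphi_0=0$, and $(t_n)$ a partition of $[0,t]$. Under $P_M$,*
$$\|e\cdot X_s\|_{\psi_2}+\|h^i_s\|_{\psi_2}\le C,\qquad\Big\|\sum_ne\cdot X_{t_n}(\varphi_{t_{n+1}}-\varphi_{t_n})\Big\|_{\psi_2}\le C\sup|\varphi| .$$

*(c) Under $P_M$, for deterministic $f\in L^2[0,T]$,*
$$\Big\|\frac{X_s\cdot X_u}N-K_M(s,u)\Big\|_{\psi_2}\le\frac C{\sqrt N},\qquad\Big\|\frac1NX_s\cdot\int_0^Tf\,dW-(R_Mf)_s\Big\|_{\psi_2}\le\frac{C|f|_2}{\sqrt N}.$$

*Proof.* For $x,x'\in\Omega$ let $\omega=W^M(x)-W^M(x')$ and $\mathsf d_M(x,x')^2=|x_0-x_0'|^2+\|\omega\|_{\mathcal H}^2$. Suppose that this is finite, and put $y=x-x'$. We claim that
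$$\sum_j\Big(|y^j_0|+\int_0^T|\dot y^j|\,dt\Big)^2\le C\,\mathsf d_M(x,x')^2. \tag{12}$$

Write $\dot y=-q+r$, where
$$q^j=U'(x^j)-U'(x'^j)+\ell y^j,\qquad r=\ell y+My+\dot\omega.$$
By (U), $q^j\operatorname{sgn}(y^j)=|q^j|$. Hence $\frac d{dt}|y|^2\le2y\cdot r$. Gronwall's lemma gives $\sup_t|y_t|\le C\mathsf d_M$, and so $|r|_2\le C\mathsf d_M$.

Also $\frac d{dt}|y^j|\le-|q^j|+|r^j|$ almost everywhere, so $\int|q^j|\le|y^j_0|+\int|r^j|$. Thus $\int|\dot y^j|\le|y_0^j|+2\int|r^j|$, which proves (12).

Part (a) follows from (12) for $M'$, because $W^{M'}(X)-W^{M'}(X')=\int_0^\cdot(M-M')X$.

Under $P_M$, the pair $(X_0,W)$ has a product law satisfying $T_2$. So every bounded measurable function $g$ that is $\lambda$-Lipschitz for $\mathsf d_M$ satisfies $\|g-E_Mg\|_{\psi_2}\le C\lambda$.

The variables in (b) are odd and $P_M$ is invariant under $X\mapsto-X$, so they are centered. Their Lipschitz bounds follow from (12). For $h^i_s$ we use that the rows of $M$ have norm at most $L$. For the sum we use summation by parts.

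The first variable in (c) is centered and $CN^{-1/2}$-Lipschitz. For the second, by approximation, let $f$ be a step function with $|f|_2=1$. Then $\xi=\int f\,dW$ is a standard Gaussian vector. Let $\pi$ be the projection onto the ball of radius $\sqrt N$. The function $N^{-1}X_s\cdot\pi(\xi)$ is bounded and $CN^{-1/2}$-Lipschitz. It differs from $N^{-1}X_s\cdot\xi$ by at most $AN^{-1/2}(|\xi|-\sqrt N)_+$, which has $\psi_2$ norm $O(N^{-1/2})$. ∎

Let $M^v$ be $M$ with the rows and columns in $v$ set to zero. Put $Q=P_{M^v}$ and $\tilde W=W^{M^v}$. Under $Q$, the paths $X^v$ are free and are independent of $(X^j,\tilde W^j)_{j\notin v}$.

**Lemma 7 (removing $k$ spins).** *For every random variable $\xi$ and every $p<\infty$,*
$$\|\xi\|_p\le C_p\sqrt k\,\|\xi\|_{\psi_2(Q)}.$$

*Proof.* The vector $\theta_u=(M-M^v)X_u$ lies in a fixed subspace of dimension at most $2k$. By Lemma 6(b), $E_Me^{z\cdot\theta_u}\le e^{C|z|^2}$ for all $z$. Integrating $z$ against a Gaussian of small variance on that subspace gives $E_Me^{c|\theta_u|^2}\le e^{Ck}$. By Jensen's inequality, after decreasing $c$,
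$$E_M\exp\Big(c\int_0^T|\theta_u|^2du\Big)\le e^{Ck}. \tag{13}$$

Let $\Lambda=dP_M/dQ=\exp(\int\theta\cdot dW+\frac12\int|\theta|^2)$. For small fixed $\epsilon>0$, Cauchy–Schwarz and the exponential martingale give
$$E_M\Lambda^\epsilon\le\Big(E_M\exp\Big((2\epsilon^2+\epsilon)\int|\theta|^2\Big)\Big)^{1/2}\le e^{Ck}.$$

Suppose that $E_Qe^{\xi^2}\le2$. Since $\xi^2=\log\Lambda+\log(e^{\xi^2}/\Lambda)$, Markov's inequality gives
$$P_M(\xi^2>2x)\le e^{Ck-\epsilon x}+2e^{-x}.$$
Integrating this tail bound proves the lemma. ∎

**Lemma 8 (effect of observing $k$ paths).** *Let $i\in v$, $s\le t$ and $\langle\cdot\rangle=E_M[\,\cdot\mid\mathcal F^v_t]$. Let $\Phi\in\mathbb R^N$ be one of the three vectors*
$$\Phi_j=X^j_s,\qquad \Phi_j=\int_0^tX^j\,dW^i,\qquad\Phi_j=\int_0^tX^i\,dW^j .$$
*Then, for every random variable $f$,*
$$\sum_{j=1}^N\|\langle f\Phi_j\rangle\|_2^2\le Ck\|f\|_4^2 .$$

*Proof.* Each $\Phi_j$ has bounded fourth moment, so the terms $j\in v$ contribute at most $Ck\|f\|_4^2$.

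Let $e$ be an $\mathcal F^v_t$-measurable unit vector, supported off $v$, in the direction of $(\langle f\Phi_j\rangle)_{j\notin v}$. The remaining terms sum to
$$\|\langle f\,e\cdot\Phi\rangle\|_2^2\le\|f\|_4^2\,\|e\cdot\Phi\|_4^2 .$$
It suffices to prove $\|e\cdot\Phi\|_4\le C\sqrt k$. Under $Q$ we may condition on $X^v$. This freezes $e$, $X^i$ and $V^i$, and does not change the law of the other spins.

*First vector.* Lemma 6(b) for $M^v$ gives $\|e\cdot X_u\|_{\psi_2(Q)}\le C$. By Lemma 7, $\|e\cdot X_u\|_8\le C\sqrt k$ for every $u$.

*Second vector.* We have
$$e\cdot\Phi=\sum_je_j\int_0^tX^j\,dV^i-\int_0^t(e\cdot X_u)h^i_u\,du .$$
The last term is $O(\sqrt k)$ in $L^4$, by the first case and Hölder's inequality. Write the first term as $\zeta\sup|V^i|$. Apply Lemma 6(b) to its Riemann sums, with $\varphi=V^i$ frozen. Fatou's lemma then gives $\|\zeta\|_{\psi_2(Q)}\le C$, so $\|\zeta\|_8\le C\sqrt k$. Finally, $\|\sup|V^i|\|_8\le C$ because $V^i=W^i+\int h^i$.

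*Third vector.* We have
$$e\cdot\Phi=\sum_je_j\int_0^tX^i\,d\tilde W^j-\int_0^tX^i_u\,e\cdot\theta_u\,du .$$
Under $Q$, given $X^v$, the first term is a centered Gaussian of variance at most $A^2T$. Lemma 7 bounds it, and (13) bounds the second term. ∎

**Lemma 9 (law of large numbers).** *For $s\le t$, let*
$$\Sigma^i_{s,t}=\frac1N\sum_{j\ne i}X^j_s\Big(\int_0^tX^j\,dW^i+\gamma\int_0^tX^i\,dW^j\Big).$$
*Then $\|\Sigma^i_{s,t}-\Theta^{\kappa_M,i}_{s,t}\|_2\le CN^{-1/2}$.*

*Proof.* We use Lemma 7 with $v=\{i\}$, and write $M'=M^{\{i\}}$.

*The covariance term.* Let $g_u=N^{-1}\sum_{j\ne i}X^j_sX^j_u-K_M(s,u)$. By Lemma 6(c), $\|g_u\|_4\le CN^{-1/2}$. We must bound
$$\frac1N\sum_{j\ne i}X^j_s\int_0^tX^j\,dW^i-\int_0^tK_M(s,u)\,dW^i_u=\eta-\int_0^tg_uh^i_u\,du,$$
where $\eta$ is the left side with $V^i$ in place of $W^i$. The last integral is $O(N^{-1/2})$ in $L^2$.

Under $Q$, given $(X^j)_{j\ne i}$, the variable $\eta$ is the Wiener integral of $g1_{[0,t]}$. So $\eta=\zeta\,|g1_{[0,t]}|_2$ with $\|\zeta\|_{\psi_2(Q)}\le C$. Lemma 7 and Hölder's inequality give $\|\eta\|_2\le CN^{-1/2}$.

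*The response term.* For $j\ne i$ we have $dW^j=d\tilde W^j-M_{ji}X^i\,du$. Replacing $W^j$ by $\tilde W^j$ therefore costs at most $CN^{-1}\sum_j|M_{ji}|\le CN^{-1/2}$.

Freeze $X^i$ under $Q$ and apply Lemma 6(c) to $M'$ with $f=X^i1_{[0,t]}$. For deterministic $f$, the omitted term $j=i$ has $\psi_2$ norm $O(1/N)$. Thus
$$\Big\|\frac1N\sum_{j\ne i}X^j_s\int_0^tX^i\,d\tilde W^j-(R_{M'}X^i)_s\Big\|_{\psi_2(Q)}\le\frac C{\sqrt N}.$$
Lemma 7 transfers this bound to $L^2(P_M)$.

It remains to replace $R_{M'}$ by $R_M$. Couple the two systems with the same initial data and noise. Lemma 6(a,b) gives $E|X_s-X'_s|^2\le C\|M-M'\|_F^2\le C$. For deterministic $f$ it follows that
$$|((R_M-R_{M'})f)_s|=\frac1N\Big|E\Big[(X_s-X_s')\cdot\int f\,dW\Big]\Big|\le\frac{C|f|_2}{\sqrt N}.$$
Hence $|R_M(s,\cdot)-R_{M'}(s,\cdot)|_2\le CN^{-1/2}$. ∎

## 4. Proof of Theorem 1

**Lemma 10.** *Under (J), there is a constant $L$ such that $\mathbb P(\|M\|>L)\le CN^{-5/2}$. Moreover, $\mathbb E\|J\|^3\le CN^{3/2}$.*

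*Proof.* Let $\tau=N^{9/20}$. With probability at least $1-CN^{-5/2}$, all entries of $J$ have size at most $\tau$. On this event the diagonal has norm at most $\sqrt N$.

Consider either strictly triangular part, with entries larger than $\tau$ set to zero. Its entries are independent, and their means are $O(\tau^{-9})$. By Latała's theorem [Lat], a matrix with independent centered entries and bounded fourth moments has expected norm $O(\sqrt N)$. So the truncated part has expected norm $O(\sqrt N)$. By Talagrand's inequality for convex Lipschitz functions of bounded independent variables [Ta], its norm exceeds $C\sqrt N$ with probability at most $Ce^{-cN/\tau^2}$. This proves the first claim.

For the second, Hölder's inequality gives $\mathbb E[\|J\|_F^3;\|M\|>L]\le CN^3(N^{-5/2})^{7/10}\le CN^{3/2}$. ∎

Let $\varepsilon(t)=\mathbb E\,\delta_t(\kappa_M,\kappa)^2$, which is bounded. Fix $i$ and $s\le t$, and write
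$$\Delta=\Delta^i_{s,t},\qquad \mathcal E=\Sigma^i_{s,t}-\Theta^{\kappa,i}_{s,t}.$$
For every $M$ we have $\|\mathcal E\|_2\le C$. Lemmas 9 and 10, with (8), give
$$\mathbb E\|\mathcal E\|_2^2\le C\Big(\frac1N+\varepsilon(s)+\int_0^t\varepsilon\Big). \tag{14}$$

### 4.1 Integration by parts in one pair of couplings

For $j\ne i$ let $m_j=(M_{ij},M_{ji})$, and let $\nabla_j$ be the gradient in these two entries. Put
$$D_j=\partial_{M_{ij}}+\gamma\,\partial_{M_{ji}},\qquad w_j=1+|J_{ij}|+|J_{ji}|.$$
Regard a smooth function $\Psi(M)$ as a function of $m_j$, with the other entries fixed. By (J), whenever the terms are integrable,
$$\mathbb E[M_{ij}\Psi]=\frac{\beta^2}N\mathbb E[D_j\Psi]+\mathbb E[\mathsf r_j\Psi], \tag{15}$$
where
$$\mathsf r_j\Psi=M_{ij}\big[\Psi(m_j)-\Psi(0)-m_j\cdot\nabla_j\Psi(0)\big]-\frac{\beta^2}N\big[D_j\Psi(m_j)-D_j\Psi(0)\big].$$
Taylor's formula gives
$$|\mathsf r_j\Psi|\le CN^{-3/2}w_j^3\sup_{0\le\lambda\le1}|\nabla_j^2\Psi(\lambda m_j)|. \tag{16}$$

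By (11),
$$S_j:=\nabla_j\log\mathcal L_t=\Big(\int_0^tX^j\,dW^i,\ \int_0^tX^i\,dW^j\Big).$$
For every $M$ we have $\|S_j\|_p\le C_p$. The matrix $\nabla_jS_j$ is bounded and does not depend on $M$. For $\mathcal F^X_t$-measurable $f$ depending smoothly on $M$, Bayes' formula gives
$$\nabla_jE_Mf=E_M[\nabla_jf+fS_j],\qquad\nabla_j\langle f\rangle=\langle\nabla_jf\rangle+\big\langle(f-\langle f\rangle)S_j\big\rangle. \tag{17}$$
All uses of (17) below are justified by dominated convergence. Indeed, locally uniformly in $M$, the variables $\mathcal L_t^{\pm1}$ and their derivatives are bounded by $C\exp(C\sum_{a,b}|\int_0^tX^b\,dV^a|)$, with $C$ depending on $N$. This bound lies in every $L^p(P_0)$.

Let $\phi$ be $\mathcal F^X_t$-measurable, possibly depending on $M$, and put $\Psi_j=E_M[X^j_s\phi]$. Apply (15) to the off-diagonal terms of $h^i_s=\sum_jM_{ij}X^j_s$, and use (17). This gives
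$$\mathbb EE_M[\Delta\phi]=\mathbb EE_M\big[(\beta^2\mathcal E+M_{ii}X^i_s)\phi\big]+\frac{\beta^2}N\sum_{j\ne i}\mathbb EE_M[X^j_sD_j\phi]+\sum_{j\ne i}\mathbb E[\mathsf r_j\Psi_j]. \tag{18}$$
We use (18) for two choices of $\phi$. In both cases, the bounds below also give the integrability needed in (15).

### 4.2 The quenched bound

**Proposition 11.** *Let $i\in v$, $s\le t$ and $F=\langle\Delta\rangle=E_M[\Delta\mid\mathcal F^v_t]$. Then*
$$\mathbb E\|F\|_2^2\le C\Big(\frac kN+\varepsilon(s)+\int_0^t\varepsilon\Big).$$

*Proof.* Take $\phi=F$ in (18). The left side is then $a:=\mathbb E\|F\|_2^2$.

*Step 1: crude bounds.* Let $B=(1+\sum_l|M_{il}|)1_{\{\|M\|>L\}}$. By Hölder's inequality and Lemma 10,
$$\mathbb EB^2\le CN\,(N^{-5/2})^{4/5}=C/N .$$

Let $M'$ be obtained from $M$ by replacing $m_j$ with $\lambda m_j$, where $0\le\lambda\le1$. If $\|M\|\le L$, then $\|M'\|\le2L$ and Lemma 6(b) applies to $M'$. In every case, $|(M'X_s)^i|\le A\sum_l|M_{il}|$. So $\|\Delta\|_4\le C(1+B)$ at each such $M'$. In particular, $a<\infty$.

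The variable $\Delta$ is affine in $M$, with the bounded gradient
$$\nabla_j\Delta=\Big(X^j_s+\beta^2\int_0^tK(s,u)X^j_u\,du,\ 0\Big).$$
By (17), each derivative of $F$ is a finite sum of products of conditional expectations. Each product contains exactly one factor $\Delta$ or $\nabla_j\Delta$. Its other factors are entries of $S_j$ and $\nabla_jS_j$. Hölder's inequality therefore gives, at each $M'$,
$$\|\nabla_j^rF\|_2+|\nabla_j^r\Psi_j|\le C(1+B),\qquad0\le r\le3. \tag{19}$$

*Step 2: first derivatives are small on average.* By (17),
$$\nabla_jF=\langle\nabla_j\Delta\rangle+\langle(\Delta-F)S_j\rangle.$$
When $\|M\|\le L$, apply Lemma 8 with $f=1$ and with $f=\Delta-F$. Otherwise use (19). We obtain
$$\frac1N\sum_{j\ne i}\mathbb E\Big(\|\langle X^j_s\rangle\|_2^2+\|\nabla_jF\|_2^2\Big)\le C\Big(\frac kN+\mathbb EB^2\Big)\le\frac{Ck}N. \tag{20}$$

The derivatives of $F$ are $\mathcal F^v_t$-measurable. So $E_M[X^j_sD_jF]=E_M[\langle X^j_s\rangle D_jF]$. By (20), the second term on the right of (18) is at most $Ck/N$.

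*Step 3: the remainder.* For a directional derivative $\partial$ in $m_j$, with $S=\partial\log\mathcal L_t$,
$$\partial^2\Psi_j=E_M[X^j_s(S^2+\partial S)F]+2E_M[X^j_sS\,\partial F]+E_M[\langle X^j_s\rangle\,\partial^2F].$$
With (19), this gives
$$|\nabla_j^2\Psi_j(m_j)|\le C\big(\|F\|_2+\|\nabla_jF\|_2+\|\langle X^j_s\rangle\|_2+B\big).$$
By (19) with $r=3$, the supremum in (16) exceeds $|\nabla_j^2\Psi_j(m_j)|$ by at most $CN^{-1/2}w_j(1+B)$. Since $\mathbb Ew_j^8\le C$, Cauchy–Schwarz and (20) yield
$$\sum_{j\ne i}\mathbb E|\mathsf r_j\Psi_j|\le\frac C{\sqrt N}\Big(a+\frac kN\Big)^{1/2}+\frac CN .$$

Altogether, (18) gives
$$a\le C\sqrt a\,\big(\mathbb E\|\mathcal E\|_2^2+1/N\big)^{1/2}+Ck/N.$$
Young's inequality and (14) finish the proof. ∎

*Proof of (4).* Convexity gives $\delta_t(\kappa_M,\kappa)^2\le N^{-1}\sum_i\delta_t(\kappa[X^i],\kappa)^2$. Apply Lemma 4 to each spin under $P_M$, recalling that $\Gamma\kappa=\kappa$. Average over $J$ and use Proposition 11 with $k=1$. This gives
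$$\varepsilon(t)\le \frac CN+C\int_0^t\varepsilon,\qquad\text{and hence}\qquad\sup_{t\le T}\varepsilon(t)\le \frac CN. \tag{21}$$

Proposition 11 now gives $\mathbb E\|F\|_2^2\le Ck/N$ for all $v$, $i\in v$ and $s\le t$. Sum over $i\in v$ and apply Lemma 4 to $X^v$ under $P_M$. This gives $\mathbb EH(P^v_J\|\mu^{\otimes k})\le Ck^2/N$. The Wasserstein bound follows from (7). ∎

### 4.3 The averaged bound

*Proof of (5).* For $N<4\beta^2$, the claim follows from (4) by convexity. Otherwise $\mathbb P(|m_j|\le1)\ge1/2$.

Let $\phi$ be bounded, $\mathcal F^X_t$-measurable and not dependent on $M$. Put $n(m_j)=\|\phi\|_{L^2(P_M)}$, and let $\bar n$ be its average over $m_j$ alone. By (17), $|\nabla_j^r\Psi_j(m_j)|\le Cn(m_j)$ for $r\le2$.

If $|m_j|\le1$, the densities $dP_{M'}/dP_M$, with $M'$ as in Step 1, are bounded in $L^4(P_M)$. Hölder's inequality then gives
$$|\nabla_j^r\Psi_j(\lambda m_j)|\le Cn(m_j),\qquad r\le2,\quad0\le\lambda\le1 .$$
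Take $\lambda=0$ and average over $\{|m_j|\le1\}$. This gives $|\Psi_j(0)|+|\nabla_j\Psi_j(0)|\le C\bar n$.

Use (16) when $|m_j|\le1$. When $|m_j|>1$, the definition of $\mathsf r_j$ gives $|\mathsf r_j\Psi_j|\le C|m_j|^3(n(m_j)+\bar n)$. In both cases,
$$|\mathsf r_j\Psi_j|\le CN^{-3/2}w_j^3\,(n(m_j)+\bar n).$$
Since $D_j\phi=0$, equations (18), (14) and (21) give
$$|\mathbb EE_M[\Delta\phi]|\le CN^{-1/2}(\mathbb EE_M\phi^2)^{1/2}.$$

By duality, under the joint law of $(J,X)$, the conditional expectation of $\Delta$ given $X^v_{[0,t]}$ has second moment at most $C/N$. Lemma 4, applied under this joint law, and (7) give (5). ∎

## 5. Proof of Theorem 2

**Lemma 12.** *If $\gamma\ge0$ and $U\in C^2$, then $\int_0^tK(t,u)R(t,u)\,du>0$ for every $t\in(0,T]$.*

*Proof.* Consider (2) for any pair of nonnegative kernels $\tilde\kappa=(\tilde K,\tilde R)\in\mathcal K$, and write $\Gamma\tilde\kappa=(K',R')$. Let $y$ be the difference of two solutions whose driving paths differ by $\int_0^\cdot f$. Then
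$$\dot y=-a_ty+\gamma\beta^2\tilde Ry+f,$$
where $a$ is a continuous difference quotient of $U'$. If $y_0\ge0$ and $f\ge0$, iterating the variation of constants formula gives
$$y_t\ge\int_0^te^{-\int_u^ta}f(u)\,du\ge0. \tag{22}$$

Let $Y^\epsilon$ be driven by $W+\epsilon\int_0^\cdot f$. The Cameron–Martin formula gives $(R'f)_t=\lim_{\epsilon\downarrow0}\epsilon^{-1}E[Y^\epsilon_t-Y_t]$. By (22) and Fatou's lemma, for almost every $u\le t$,
$$R'(t,u)\ge E\exp\Big(-\int_u^tU''(Y_r)\,dr\Big)>0 .$$

By (22), $Y_t$ is nondecreasing in each of the independent inputs $Y_0$, $\dot W$ and $G$. Replace $G$ by its averages over a dyadic partition. Then condition on $Y_0$, these averages, and the increments of $W$ over the partition. This approximates $Y_t$ in $L^2$ by nondecreasing functions of $Y_0$ and of an independent Gaussian vector with nonnegative covariances. Any two such functions are nonnegatively correlated, by Pitt's theorem [Pi] for the Gaussian vector and Chebyshev's inequality for $Y_0$. Hence $K'\ge0$.

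So $\Gamma$ preserves the closed set of nonnegative pairs, and the fixed point lies in that set. Thus $K\ge0$, and $R(t,\cdot)>0$ almost everywhere on $[0,t]$. Finally, $K$ is continuous, and $K(t,t)\ge|R(t,\cdot)|_2^2>0$ by (3). ∎

*Proof of (a).* Write $\bar E=\mathbb EE_M$. Proposition 11 and (21) give $\bar E[X^1_t\Delta^1_{t,t}]=O(N^{-1/2})$. By exchangeability and (21),
$$\begin{aligned}\bar E[X^1_th^1_t]&=\beta^2\,\mathbb E\int_0^t\big(K(t,u)R_M(t,u)+\gamma R(t,u)K_M(t,u)\big)du+O(N^{-1/2})\\&=\beta^2(1+\gamma)\int_0^tK(t,u)R(t,u)\,du+O(N^{-1/2}).\end{aligned}$$
Exchangeability also shows that the left side equals $\beta(N-1)N^{-1/2}\,\bar E[J_{12}X^1_tX^2_t]+O(N^{-1/2})$. By Lemma 12, for large $N$,
$$\bar E[J_{12}X^1_tX^2_t]\ge cN^{-1/2}. \tag{23}$$

Let $J^\circ$ be the $v\times v$ block of $J$ with its diagonal set to zero. Define
$$f_J(x)=\frac{x^\top J^\circ x}{2A\sqrt k\,\|J^\circ\|},\qquad\Xi=|P^v_{J,t}f_J|,$$
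with $f_J=0$ if $J^\circ=0$. The function $f_J$ is $1$-Lipschitz on $[-A,A]^k$ and has mean zero under $\mu_t^{\otimes k}$. So $\Xi\le\mathcal W_1(P^v_{J,t},\mu_t^{\otimes k})$, and $\mathbb E\Xi^2\le Ck^2/N$ by (4).

Summing (23) over the $k(k-1)$ ordered pairs in $v$ gives $\mathbb E[\|J^\circ\|\Xi]\ge ck^{3/2}N^{-1/2}$. Lemma 10 in dimension $k$ gives $\mathbb E\|J^\circ\|^3\le Ck^{3/2}$. By Hölder's inequality,
$$\frac{ck}{\sqrt N}\le(\mathbb E\Xi^{3/2})^{2/3}\le(\mathbb E\Xi)^{1/3}(\mathbb E\Xi^2)^{1/3}. \tag{24}$$
Hence $\mathbb E\Xi\ge ck/\sqrt N$, which proves the Wasserstein bound.

By the Paley–Zygmund inequality, $\Xi\ge ck/\sqrt N$ with probability at least $c$. When $\|M\|\le L$, the variance of $f_J$ is bounded under both $P^v_{J,t}$ and $\mu_t^{\otimes k}$, by (12) and (7). Cauchy–Schwarz then gives
$$\Xi^2\le2\|P^v_{J,t}-\mu_t^{\otimes k}\|_{\rm TV}\,(C+\Xi^2).$$
With Lemma 10, this proves the total variation bound. ∎

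*Proof of (b).* Choose $\chi\in C_c^\infty(-A,A)$ with $\chi\ge0$ and $c_0=\int x^2\chi\,d\mu_0>0$. Let $g'(x)=x\chi(x)$ and $\Psi=E_Mg(X^1_t)$. Differentiating (11) in $M_{11}$ gives
$$\Psi'=E_M\Big[g(X^1_t)\int_0^tX^1\,dW^1\Big],\qquad|\Psi''|\le C .$$

Step 1 of Proposition 11 shows that $\sup_u\bar E|h^1_u|^2\le C$. Itô's formula, applied to $g$ and then to $x^2\chi(x)$, therefore gives
$$\mathbb E\Psi'=\int_0^t\bar E\big[(X^1_u)^2\chi(X^1_u)\big]du+O(t^{3/2})=c_0t+O(t^{3/2}),$$
uniformly in $N$. For small fixed $t$ and large $N$, Taylor's formula gives
$$\mathbb E[J_{11}(\Psi-\mu_tg)]=\beta N^{-1/2}\,\mathbb EJ_{11}^2\;\mathbb E\Psi'+O(1/N)\ge cN^{-1/2}.$$
Since $g$ is Lipschitz, argument (24) applies with $k=1$ and $\Xi=|\Psi-\mu_tg|$. ∎

The last assertion of Theorem 2 follows from (7), because evaluation at time $t$ is $1$-Lipschitz for $\rho$.

## 6. Proof of Theorem 3

Choose an optimal coupling of $\nu_N$ and $\mu_0^{\otimes N}$ that is invariant under permutations; one is obtained by averaging. Run the two systems with the same $J$ and $W$. On $\{\|M\|\le L\}$, Lemma 6(a) gives $\rho(X,X')^2\le C|X_0-X_0'|^2$. By exchangeability, averaging over all the randomness,
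$$E\,\rho(X^v,X'^v)^2\le\frac kN\,CC_0^2+4A^2k\,\mathbb P(\|M\|>L)\le\frac{Ck}N .$$
The triangle inequality now extends both Wasserstein bounds.

For the tails, we first check that $E_M(e\cdot X_u)^2\le C$ for unit $e$ and $\|M\|\le L$, when $X_0\sim\nu_N$. The mean vanishes by symmetry. The variance given $X_0$ is bounded by (12) and Gaussian concentration. The mean given $X_0$ is a $C$-Lipschitz function of $X_0$, so its variance is bounded by the Poincaré inequality.

Lemma 6(a) then shows that, for $J$ and $J'$ in the set $\{\|M\|\le L\}$,
$$\mathcal W_2(P^v_J,P^v_{J'})\le CN^{-1/2}\|J-J'\|_F .$$
Since $\mathbb E\|J\|\le C\sqrt N$, the concentration hypothesis gives $\mathbb P(\|M\|>L)\le2e^{-cN}$ once $L$ is large enough.

Let $g(J)$ be either $\mathcal W_2(P^v_J,\mu^{\otimes k})$ or $P^v_Jf-\mu^{\otimes k}f$. Then $|g|\le2A\sqrt k$, and $g$ is $CN^{-1/2}$-Lipschitz on $\{\|M\|\le L\}$. Extend it from that set to a function $\tilde g$ with the same bound and Lipschitz constant. We have
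$$|\mathbb E\tilde g-\mathbb Eg|\le C\sqrt k\,e^{-cN},\qquad\mathbb P(|g-\mathbb E\tilde g|\ge r)\le2e^{-cNr^2}+2e^{-cN}.$$
The Wasserstein bounds just proved give $|\mathbb Eg|\le Ck/\sqrt N$ in the first case and $|\mathbb Eg|\le C\sqrt{k/N}$ in the second. This proves the theorem. ∎
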